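\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\rk{\operatorname{rk}}
\def\col{\operatorname{col}}

\begin{document}
\title{Spectral data for matrix polynomial equations and the number of solvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general monic polynomial equation of degree $k$ over the complex $n\times n$ matrices has $\binom{kn}{n}$ solutions. Slusky proved that for $n=2$ every smaller number of solutions also occurs. We prove the same statement for all but finitely many pairs $(n,k)$ with $n,k\geq 2$. In particular, it holds for quadratic equations of large size, and for all sizes once the degree exceeds an absolute constant. By prescribing the Jordan chains of the equation, we reduce the problem to finding vector configurations with a given number of bases. We construct these by combining an approximation procedure with the group law of a nodal curve. As a by-product, we obtain the Mayhew--Royle conjecture on Welsh's problem for all large ground sets, with matroids representable over $\C$.
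\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $A_0,\dots,A_{k-1}$ be complex $n\times n$ matrices. A solution $X\in M_n(\C)$ of the equation
\begin{equation}\label{eq:main}
X^k+A_{k-1}X^{k-1}+\dots+A_1X+A_0=0
\end{equation}
is called a \emph{solvent}. Solvents correspond to the monic linear right factors of the matrix polynomial $P(\lambda)=\lambda^kI+\sum A_i\lambda^i$, and they can be described by the eigenvalues and Jordan chains of $P$ \cite{DTW}\cite{GLR}. For general coefficients, each choice of $n$ among the $kn$ eigenvalues gives one solvent, so there are exactly $\binom{kn}{n}$ of them \cite{FS}.

For special coefficients there may be fewer solvents, or infinitely many. Thus the fundamental theorem of algebra leads to the following question, which was studied for small equations by Gelfand \cite{Ge} and Wilson \cite{Wi}.

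\begin{ques}\label{q:main}
Let $n,k\geq 2$. Is every integer between $0$ and $\binom{kn}{n}$ the number of solvents of an equation \eqref{eq:main}?
\end{ques}

Slusky \cite{Sl} gave a positive answer for $n=2$ and all $k$. To our knowledge, the question has remained open for larger matrices. The goal of this work is to answer it outside a finite set of pairs $(n,k)$.

\begin{theorem}[Theorem \ref{thm:solvents}]\label{thm:intro}
There is an absolute constant $N_0$ with the following property. If $n,k\geq 2$ and $kn\geq N_0$, then the finite numbers that occur as the number of solvents of an equation \eqref{eq:main} are precisely
\[
0,\ 1,\ 2,\ \dots,\ \binom{kn}{n}.
\]
\end{theorem}

\begin{rem}
The constant $N_0$ is effective, but it is large and we do not compute it. We do not settle Question \ref{q:main} for the finitely many pairs with $n\geq 3$ and $kn<N_0$.
\end{rem}

\subsection{Equations and vector configurations}
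When the eigenvalues of $P$ are distinct, the solvents correspond to the bases of $\C^n$ that can be chosen among the $kn$ eigenvectors. Conversely, suppose that a configuration of vectors is given. It may have too few vectors, and there need not be a monic polynomial with these eigenvectors. We deal with the first issue by extending some of the vectors to Jordan chains which create no new solvents. The second is a Hermite interpolation problem, and it is solvable as soon as the configuration has sufficiently many bases.

\begin{prop}[Proposition \ref{prop:equation}]
Let $r\leq n$ and $p\leq kr$. If there are $p$ vectors in $\C^r$ with exactly $m$ bases, and $m>\binom{p-1}{r}$, then there is an equation \eqref{eq:main} with exactly $m$ solvents.
\end{prop}

\subsection{Configurations with a prescribed number of bases}
The main work is the following existence result.

\begin{theorem}[Theorem \ref{thm:config}]\label{thm:intro-config}
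There is an absolute constant $p_0$ such that, whenever $r\geq 2$, $p\geq\max(p_0,2r-1)$ and $\binom{p-1}{r}<m\leq\binom{p}{r}$, there are $p$ vectors in $\C^r$ with exactly $m$ bases.
\end{theorem}

Let us explain the difficulty. For $p=2r$ there are exponentially many values of $m$ to be attained, with only $2r$ vectors. The dependent sets cannot be prescribed one at a time, since linear dependencies force further dependencies.

Our construction has two parts. First, we place points on a nodal rational curve of degree $r$ in $\P^{r-1}$. Linear dependence is then governed by the group law of the curve, and the number of dependent $r$-sets can be prescribed exactly, digit by digit, up to an exponentially large bound (Section \ref{sec:nodal}). This bound is still much smaller than $\binom pr$. Second, we approximate the desired number with an error below that bound (Section \ref{sec:config}). When $p/r$ is large, it is enough to place a small fraction of the vectors along a flag. When $p/r$ is bounded, we use $o(r)$ of the coordinates to impose conditions of rank one and two. The point is that a single pair of coordinates can adjust about $r^{1/10}$ binary digits of the count.

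\subsection{Welsh's problem}
Welsh asked for which triples $(p,r,m)$ there is a matroid of rank $r$ on $p$ elements with exactly $m$ bases. Mayhew and Royle \cite{MR} conjectured, on the basis of their catalogue of matroids with at most nine elements, that $(6,3,11)$ is the only exception with $1\leq m\leq\binom pr$. Partial results, for small $m$ and for $p$ large in terms of $r$, were obtained by Fan and Wong \cite{FW}. Theorem \ref{thm:intro-config} gives a statement that is uniform in the rank.

\begin{cor}[Corollary \ref{cor:welsh}]
For all sufficiently large $p$, all $0\leq r\leq p$ and all $1\leq m\leq\binom pr$, there is a $\C$-representable matroid of rank $r$ on $p$ elements with exactly $m$ bases.
\end{cor}

\subsection{Notations}
\begin{itemize}
\item $n$ is the size of the matrices and $k$ is the degree of the equation.
\item $[p]=\{1,\dots,p\}$. An \emph{$r$-set} is a subset with $r$ elements. Random subsets are chosen uniformly.
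\item A \emph{configuration} is a sequence $v=(v_1,\dots,v_p)$ of vectors in $\C^r$. A subset of $[p]$ is called independent, or a basis, if the corresponding vectors are.
\item $j(v)$ is the number of dependent $r$-sets. Thus $v$ has $\binom pr-j(v)$ bases, and this number exceeds $\binom{p-1}{r}$ if and only if $j(v)<\binom{p-1}{r-1}$.
\item $\col(M_1,\dots,M_k)$ is the matrix obtained by stacking $M_1,\dots,M_k$ vertically.
\item $\mu_q$ is the group of $q$-th roots of unity.
\end{itemize}

\section{Matrix equations and their spectral data}

\subsection{Solvents and invariant subspaces}
We first recall the classical description of solvents (cf. \cite{GLR}).

\begin{definition}
A \emph{standard pair} consists of an $n\times kn$ matrix $V$ and a $kn\times kn$ matrix $T$ such that
\[
Z(V,T):=\col(V,VT,\dots,VT^{k-1})
\]
is invertible. The \emph{associated equation} is \eqref{eq:main} with $(A_0,\dots,A_{k-1})=-VT^kZ(V,T)^{-1}$.
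\end{definition}

\begin{lem}\label{lem:correspondence}
The solvents of the associated equation are in bijection with the $n$-dimensional $T$-invariant subspaces of $\C^{kn}$ on which $V$ is injective.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the block companion matrix of the equation. By construction, $Z(V,T)$ conjugates $T$ to $\mathcal C$ and identifies $V$ with the projection to the first block. So a subspace as in the statement corresponds to a unique $kn\times n$ matrix $S$ with first block $I$ such that $\mathcal CS=SX$ for some $X$. The first $k-1$ block rows of this identity say that $S=\col(I,X,\dots,X^{k-1})$. The last block row is \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:upper}
Every equation comes from a standard pair, with $T=\mathcal C$. For general coefficients $\mathcal C$ has distinct eigenvalues, so there are at most $\binom{kn}{n}$ solvents. Since \eqref{eq:main} consists of $n^2$ equations in $n^2$ complex unknowns, isolated solutions persist under small perturbations of the coefficients. Hence any equation with finitely many solvents has at most $\binom{kn}{n}$ of them.
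\end{rem}

\subsection{Construction of equations}
We will use the following case of the Kruskal--Katona theorem \cite{Kr}\cite{Ka}: if $b\leq a\leq x$ are integers, then the members of a family of at least $\binom xa$ sets of size $a$ have at least $\binom xb$ distinct subsets of size $b$.

\begin{lem}\label{lem:partition}
Let $v$ be a configuration of $p$ vectors in $\C^r$ with $j(v)<\binom{p-1}{r-1}$. Write $p=ar+c$ with $0\leq c<r$. Then $[p]$ is the disjoint union of $a$ bases and an independent $c$-set.
\end{lem}

\begin{proof}
Let $1\leq i\leq r$, and suppose that there are at least $\binom{p-1}{i-1}=\binom{p-1}{p-i}$ dependent $i$-sets. Their complements then have at least $\binom{p-1}{p-r}=\binom{p-1}{r-1}$ subsets of size $p-r$. Each of these subsets is the complement of a dependent $r$-set, which contradicts the assumption.

Hence a random $i$-set is dependent with probability less than $i/p$. A random partition of $[p]$ into parts of the required sizes therefore has a dependent part with probability less than $(ar+c)/p=1$.
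\end{proof}

\begin{prop}\label{prop:equation}
Let $1\leq r\leq n$ and $r\leq p\leq kr$. Let $v$ be a configuration of $p$ vectors in $\C^r$ with exactly $m>\binom{p-1}{r}$ bases. Then there is an equation \eqref{eq:main} with exactly $m$ solvents.
\end{prop}

\begin{proof}
\textbf{Step 1}: Choice of the Jordan chains.

Assume first that $r=n$. Let $[p]=B_1\sqcup\dots\sqcup B_a\sqcup B_{a+1}$ be the partition in Lemma \ref{lem:partition}, with $|B_{a+1}|=c$. We may assume that $B_1=[n]$, that $v_1,\dots,v_n$ is the standard basis, and that the first $c$ coordinates of the vectors in $B_{a+1}$ form an invertible matrix. Set
\[
\ell_i=\begin{cases}k-a&\text{if }i\leq c,\\ k-a+1&\text{if }c<i\leq n,\\ 1&\text{if }i>n.\end{cases}
\]
These numbers are positive, since $a\leq k$, and $a<k$ if $c>0$. Their sum is $kn$. Given $\lambda_1,\dots,\lambda_p\in\C$, let $T$ be the direct sum of the upper triangular Jordan blocks of size $\ell_i$ and eigenvalue $\lambda_i$. Let $V$ be the matrix whose $i$-th group of columns is $(v_i,0,\dots,0)$.

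\smallskip
\noindent\textbf{Step 2}: The pair $(V,T)$ is standard for general $\lambda_i$.

A vector in the left kernel of $Z(V,T)$ is the same as a row $y(\lambda)=(y_1,\dots,y_n)$ of polynomials of degree less than $k$ such that
\begin{equation}\label{eq:interpolation}
y(\lambda)v_i\equiv 0 \pmod{(\lambda-\lambda_i)^{\ell_i}}\qquad\text{for all } i\in[p].
\end{equation}
Since $\det Z(V,T)$ is a polynomial in the $\lambda_i$, it suffices to find one choice for which \eqref{eq:interpolation} forces $y=0$. Take $\lambda_i=g-1$ for $i\in B_g$.

The conditions from $B_1$ say that $\lambda^{\ell_i}$ divides $y_i$. The conditions from $B_2,\dots,B_a$ say that $y$ vanishes at $1,\dots,a-1$. For $i>c$, the polynomial $y_i$ now has $k$ zeros counted with multiplicity, so it is zero. The conditions from $B_{a+1}$ then give $y_i(a)=0$ for $i\leq c$. So these polynomials also have $k$ zeros, and $y=0$.

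\smallskip
\noindent\textbf{Step 3}: Counting the solvents.

By Step 2 we can choose the $\lambda_i$ distinct, with $(V,T)$ standard. Every $T$-invariant subspace is then spanned by initial segments of the Jordan chains. If one of these segments has length at least two, then $V$ is not injective on the subspace. By Lemma \ref{lem:correspondence}, the solvents correspond to the bases of $v$.

Finally, let $r<n$. Take the direct sum of the pair just constructed in size $r$ with $n-r$ pairs of size one, each given by the row $(1,0,\dots,0)$ and a Jordan block of size $k$ with a new eigenvalue. The sum is standard, and Step 3 applies to it. The enlarged configuration consists of $v$ and $n-r$ new coordinate vectors, so it still has $m$ bases.
\end{proof}

\section{Divisors on a nodal curve}\label{sec:nodal}

For $r\geq 2$ and $x\in\C^*$, set
\[
\nu(x)=\left(1+(-1)^rx^r,\ x,\ x^2,\ \dots,\ x^{r-1}\right)\in\C^r.
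\]
For $r\geq 3$ this parametrizes the smooth locus of a nodal rational curve of degree $r$ in $\P^{r-1}$. By the Vandermonde formula,
\begin{equation}\label{eq:abel}
\det\left(\nu(x_1),\dots,\nu(x_r)\right)=(1-x_1\cdots x_r)\prod_{a<b}(x_b-x_a).
\end{equation}
So $r$ distinct points are dependent if and only if their product is $1$. We call such an $r$-set a \emph{hyperplane section}. Note that any $r-1$ distinct points are independent, as one sees from the last $r-1$ coordinates. Note also that replacing one point of a hyperplane section by a different point never gives another hyperplane section.

The use of a group law to produce such families of sets is classical; see e.g. \cite{GS}. What we need is exact control of their number.

\begin{prop}\label{prop:nodal}
Let $q\geq 2$, $1\leq h\leq r-1$, $0\leq R<q^h$ and $p\geq r+h(2q-1)$. Then there is a set $\Gamma\subset\C^*$ of $p$ points which contains exactly $R$ hyperplane sections. Moreover, there are $r-1-h$ points of $\Gamma$ which belong to all of them.
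\end{prop}

\begin{proof}
Write $R=\sum_{t=1}^hd_tq^{t-1}$ with $0\leq d_t<q$. Choose distinct prime numbers $s_1,\dots,s_{r-2}$, $g_1,\dots,g_h$. For $1\leq t\leq h$, let $G_t=g_t\mu_q$ and choose a subset
\[
D_t\subset(g_1\cdots g_t\,s_1\cdots s_{r-1-t})^{-1}\mu_q,\qquad |D_t|=d_t.
\]
The points $s_i$ and the sets $G_t$, $D_t$ are pairwise disjoint, and together they have at most $p$ elements. Add new prime numbers to obtain a set $\Gamma$ of size $p$.

The absolute value of a point of $\bigcup D_t$ is the inverse of a product of $r-1$ distinct primes. The absolute value of any other point of $\Gamma$ is a prime. If a hyperplane section has $u$ points in $\bigcup D_t$, then counting prime factors gives $r-u=u(r-1)$, so $u=1$. Suppose that this point lies in $D_t$. By unique factorization, the other points are $s_1,\dots,s_{r-1-t}$ and one point from each of $G_1,\dots,G_t$. For each point of $D_t$, exactly $q^{t-1}$ such choices have product $1$.

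Hence there are $\sum d_tq^{t-1}=R$ hyperplane sections, and all of them contain $s_1,\dots,s_{r-1-h}$.
\end{proof}

\begin{exmp}
Let $r=4$, $q=2$ and $R=5=1+4$. The set
\[
\{2,\ 3,\ \pm5,\ \pm7,\ \pm11,\ 1/30,\ 1/385\}
\]
contains exactly five hyperplane sections. They are $\{2,3,5,1/30\}$ and the four sets $\{\pm5,\pm7,\pm11,1/385\}$ with an even number of minus signs.
\end{exmp}

\section{Configurations with a prescribed number of bases}\label{sec:config}

The goal of this section is to prove the following form of Theorem \ref{thm:intro-config}.

\begin{theorem}\label{thm:config}
There is an absolute constant $p_0$ with the following property. Let $r\geq 2$, $p\geq\max(p_0,2r-1)$ and $0\leq j<\binom{p-1}{r-1}$. Then there is a configuration $v$ of $p$ vectors in $\C^r$ with $j(v)=j$.
\end{theorem}

Throughout, we set $K=35^2$. We treat the cases $p\geq Kr$ and $p\leq Kr$ separately.

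\subsection{Vectors along a flag}
Let $0=f_0<f_1<\dots<f_\rho\leq p$, where $\rho\leq r-1$. Call $B\subset[p]$ \emph{admissible} if $|B\cap[f_i]|\leq i$ for all $i\leq\rho$. Fix a complete flag $U_1\subset\dots\subset U_r=\C^r$. Choose a general vector of $U_i$ for each index in $[f_i]\setminus[f_{i-1}]$, and a general vector of $\C^r$ for each remaining index. Then a set of size at most $r$ is independent if and only if it is admissible. These configurations represent the nested matroids of Crapo \cite{Cr}.

We denote by $J(f_1,\dots,f_\rho)$ the number of inadmissible $r$-sets, and by $\beta(f_1,\dots,f_\rho)$ the number of admissible $\rho$-sets contained in $[f_\rho]$. For $\rho=0$ these numbers are $0$ and $1$.

\begin{lem}\label{lem:flag}
Let $r\geq 2$, $p\geq Kr$ and $0\leq j<\binom{p-1}{r-1}$. Then there are $f_1<\dots<f_{r-1}\leq 5\sqrt{p(r-1)}$ such that
\[
0\leq j-J(f_1,\dots,f_{r-1})<\binom{f_{r-1}}{r-1}.
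\]
\end{lem}

\begin{proof}
We choose the $f_\rho$ inductively so that $f_\rho-f_{\rho-1}\leq\lceil2\sqrt{p/(r-\rho)}\,\rceil$ and
\begin{equation}\label{eq:greedy}
0\leq j-J(f_1,\dots,f_\rho)<\beta(f_1,\dots,f_\rho)\binom{p-f_\rho-1}{r-\rho-1}.
\end{equation}
The first condition gives
\begin{equation}\label{eq:flagsize}
f_\rho\leq\sum_{d=1}^{r-1}\left(2\sqrt{p/d}+1\right)\leq5\sqrt{p(r-1)}\leq p/7.
\end{equation}
So the case $\rho=r-1$ proves the lemma. For $\rho=0$, \eqref{eq:greedy} is the assumption on $j$.

Suppose that $f_1,\dots,f_{\rho-1}$ are chosen. Put $M=p-f_{\rho-1}-1$, $d=r-\rho$ and $\beta=\beta(f_1,\dots,f_{\rho-1})$. Let $J_t$ and $\beta_t$ be the values of $J$ and $\beta$ obtained by taking $f_\rho=f_{\rho-1}+t$. Then $J_1=J(f_1,\dots,f_{\rho-1})$ and $\beta_t\geq t\beta$.

When $t$ increases by one, an admissible $r$-set becomes inadmissible exactly if it has $\rho$ elements in $[f_{\rho-1}+t]$ and contains the next index. Hence
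\begin{equation}\label{eq:increment}
J_{t+1}-J_t=\beta_t\binom{M-t}{d-1}.
\end{equation}
Let $t_0=\lceil2\sqrt{p/d}\,\rceil$. By \eqref{eq:flagsize}, $M-1\geq p/2$. So for $1\leq t\leq t_0$ the union bound gives
\[
\binom{M-t}{d-1}\geq\left(1-\frac{(t-1)(d-1)}{M-1}\right)\binom{M-1}{d-1}\geq\left(1-4\sqrt{d/p}\right)\frac dM\binom Md\geq\frac{d}{2p}\binom Md.
\]
Summing \eqref{eq:increment} and using the induction hypothesis, we get
\[
J_{t_0+1}-J_1\geq\frac{t_0^2}{2}\cdot\frac{d}{2p}\,\beta\binom Md\geq\beta\binom Md>j-J_1\geq0.
\]
Thus there is $1\leq t\leq t_0$ with $J_t\leq j<J_{t+1}$. By \eqref{eq:increment}, the choice $f_\rho=f_{\rho-1}+t$ satisfies \eqref{eq:greedy}.
\end{proof}

\begin{prop}\label{prop:sparse}
Let $r\geq 2$, $p\geq Kr$ and $0\leq j<\binom{p-1}{r-1}$. Then there is a configuration $v$ of $p$ vectors in $\C^r$ with $j(v)=j$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:flag}. Put $f=f_{r-1}$, $R=j-J(f_1,\dots,f_{r-1})$ and $q=\lceil14\sqrt{p/(r-1)}\,\rceil$. Then
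\[
R<\left(\frac{ef}{r-1}\right)^{r-1}\leq q^{r-1},\qquad r+(r-1)(2q-1)\leq30\sqrt{pr}\leq p-f.
\]
By Proposition \ref{prop:nodal} with $h=r-1$, there is a set $\Gamma$ of $p-f$ points with exactly $R$ hyperplane sections. Choose the first $f$ vectors along the flag as above. Let the other vectors be $g\,\nu(x)$ for $x\in\Gamma$, where $g\in GL_r(\C)$ is general.

If an $r$-set $B$ meets $[f]$, then $B\setminus[f]$ has at most $r-1$ elements, so it is independent. Since $g$ is general, $B$ is a basis if and only if $B\cap[f]$ is independent, i.e. if and only if $B$ is admissible. The $r$-sets disjoint from $[f]$ are all admissible, and exactly $R$ of them are dependent. Hence $j(v)=j$.
\end{proof}

\subsection{Blocks of rank one and two}\label{sec:blocks}
From now until the end of the proof of Proposition \ref{prop:dense}, we assume that
\[
2r-1\leq p\leq Kr
\]
and that $r$ is larger than a suitable absolute constant. All implied constants are absolute. We set
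\[
\ell=\lceil\log^2r\rceil,\qquad L=\lceil r^{1/10}\rceil,\qquad W(\sigma)=\binom{p-\sigma}{r}.
\]
Thus $W(\sigma)$ is the number of $r$-sets that avoid a given $\sigma$-set.

We have $W(\sigma+1)/W(\sigma)=1-r/(p-\sigma)$ for $\sigma\leq p-r$. Moreover, there is an absolute constant $\delta>0$ such that $W(\sigma)\geq2^{r/5}$ implies $p-\sigma\geq(1+\delta)r$. Hence there is an absolute constant $\Lambda\geq5$ such that
\begin{equation}\label{eq:ratio}
\Lambda^{-1}\leq\frac{W(\sigma+1)}{W(\sigma)}\leq1-\frac1K\qquad\text{whenever } W(\sigma)\geq2^{r/5}.
\end{equation}

\begin{definition}
A \emph{block} has a support $D\subset[p]$ and is of one of the following two kinds.
\begin{enumerate}
\item A \emph{block of rank one} has $|D|\geq2$. Its bases are the one-element subsets of $D$. All elements of $D$ are called \emph{private}.
\item A \emph{block of rank two} comes with a partition of $D$ into \emph{classes} and a set of $\ell$ \emph{private} elements, each of which is a class by itself. Its bases are the pairs of elements from different classes.
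\end{enumerate}
A \emph{system} is a family of blocks such that no private element of a block lies in the support of another block. An $r$-set is \emph{feasible} if it contains pairwise disjoint bases of all the blocks. We denote by $J$ the number of infeasible $r$-sets.
\end{definition}

We will build a system by three kinds of moves. Their effect is described by the following lemma, which is proved in Appendix \ref{app}.

\begin{lem}\label{lem:moves}
Consider a system with at most $r/10$ blocks and with $J\leq\frac35W(0)$. Suppose that one of the following moves produces a new system, and that the block involved has support of size $\sigma\leq p-r$. Let $\Delta$ be the increase of $J$.
\begin{enumerate}
\item If a block of rank one is added, then $\frac13W(\sigma)\leq\Delta\leq W(\sigma)$.
\item If a block of rank two with only one-element classes is added, then $0\leq\Delta\leq3p^2W(\sigma)$.
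\item If $c\geq\ell$ non-private one-element classes of a block of rank two are merged into one class, then $\frac13W(\sigma-c)\leq\Delta\leq2W(\sigma-c)$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:approx}
Let $0\leq j\leq\frac35W(0)$. Then there is a system with $O(r^{9/10})$ blocks such that $0\leq j-J<2^{r/4}$.
\end{prop}

\begin{proof}
Reserve $r$ elements of $[p]$. Private elements will always be unused elements of the reserve, and non-private elements will be taken from outside the reserve.

We start from the empty system and keep the remainder $R=j-J$ non-negative. The counts below show that at every stage there are $O(r^{9/10})$ blocks and $o(r)$ private elements. So the reserve is never exhausted, and Lemma \ref{lem:moves} applies to every move.

\smallskip
\noindent\textbf{Step 1}: Reduction to $R<2^{-L^3}W(0)$.

Suppose that $R\geq2^{-L^3}W(0)$. In particular $R\geq 2^{r/5}$. Let $\sigma\geq2$ be minimal with $W(\sigma)\leq R$. By \eqref{eq:ratio}, we have $\sigma=O(L^3)$. We also have $W(\sigma)\geq R/\Lambda$. This follows from \eqref{eq:ratio} if $\sigma>2$, and from $W(2)\geq W(0)/5$ if $\sigma=2$.

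Add a block of rank one with support of size $\sigma$. By Lemma \ref{lem:moves}(1), the new remainder lies between $0$ and $(1-\frac1{3\Lambda})R$. After $O(L^3)$ repetitions we reach $R<2^{-L^3}W(0)$. This uses $O(L^6)=o(r)$ private elements.

\smallskip
\noindent\textbf{Step 2}: One block of rank two divides the remainder by $2^{L/2}$.

Suppose that $2^{r/4}\leq R<2^{-L^3}W(0)$. Let $\sigma$ be minimal with $W(\sigma)\leq2^{-L}R$. By \eqref{eq:ratio},
\begin{equation}\label{eq:scale}
2^{r/5}\leq\Lambda^{-1}2^{-L}R\leq W(\sigma)\leq2^{-L}R.
\end{equation}
In particular $\sigma\leq p-r$, and \eqref{eq:ratio} holds at all arguments up to $\sigma$. Since $W(\sigma)<2^{-L^3}W(0)$, we also have $\sigma\geq L^3/\log_2\Lambda$.

Add a block of rank two with support of size $\sigma$ and only one-element classes. By Lemma \ref{lem:moves}(2), $J$ increases by at most $3p^22^{-L}R\leq R$.

Let $R'\leq R$ denote the current remainder. As long as $R'\geq2W(\sigma-\ell)$, choose the largest $c\geq\ell$ with $2W(\sigma-c)\leq R'$, and merge $c$ non-private one-element classes of the new block. By \eqref{eq:ratio} and \eqref{eq:scale}, we have $c=O(L)$ and $W(\sigma-c)\geq R'/(2\Lambda)$. By Lemma \ref{lem:moves}(3), the new remainder lies between $0$ and $(1-\frac1{6\Lambda})R'$.

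By \eqref{eq:scale}, the process stops after $O(L)$ moves. It uses $O(L^2)$ elements of the support. This is less than $\sigma-\ell$, so all the moves are possible. At the end,
\[
R'<2W(\sigma-\ell)\leq2\Lambda^\ell2^{-L}R\leq2^{-L/2}R.
\]

\smallskip
\noindent\textbf{Step 3}: Iteration.

Since $R\leq2^p$, at most $2p/L+1=O(r^{9/10})$ applications of Step 2 give $R<2^{r/4}$. They use $O(\ell r^{9/10})=o(r)$ private elements.
\end{proof}

\subsection{Correction of the error}
We now remove the remaining error by means of the nodal curve. Its points are attached to the same indices as the blocks, so we have to check that the two constructions do not interact.

\begin{prop}\label{prop:dense}
Let $r$ be sufficiently large, $2r-1\leq p\leq Kr$ and $0\leq j<\binom{p-1}{r-1}$. Then there is a configuration $v$ of $p$ vectors in $\C^r$ with $j(v)=j$.
\end{prop}

\begin{proof}
\textbf{Step 1}: Construction of the vectors.

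We have $j<\frac rpW(0)\leq\frac35W(0)$. Take a system as in Proposition \ref{prop:approx}, with blocks indexed by $t\geq 1$, and put $R=j-J$. Let $\rho_t\in\{1,2\}$ be the rank of the $t$-th block. Among its private elements, choose a set $E_t$ of size $\rho_t$ and one more element $u_t$. Put $E=\bigcup E_t$ and $r'=r-|E|=r-o(r)$.

Apply Proposition \ref{prop:nodal} in dimension $r'$, with $q=2$ and $h=\lceil r/4\rceil$, to a set of $p-|E|$ points. This is possible because $R<2^h$, $h\leq r'-1$ and $p-r\geq r-1\geq3h$. Identify the resulting set $\Gamma$ with $[p]\setminus E$ in such a way that every $u_t$ belongs to all the hyperplane sections. We can do so because $r'-1-h$ exceeds the number of blocks.

We define matrices with columns indexed by $[p]$. The $r'\times p$ matrix $M_0$ has columns $\nu(x)$ on $\Gamma$ and zero columns on $E$. The $\rho_t\times p$ matrix $M_t$ has zero columns outside the support of the $t$-th block. On the support, its columns are $(1)$ if $\rho_t=1$. If $\rho_t=2$, they are $(1,z)^T$, where $z$ is constant on each class and differs between classes.

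Following Piff and Welsh \cite{PW}, multiply each column of each of these matrices by its own general scalar, and stack the results. Let $v$ be the sequence of columns of this $r\times p$ matrix. In the Laplace expansion of a maximal minor, different distributions of the columns among the matrices give different monomials in the scalars. Hence an $r$-set $B$ is a basis of $v$ if and only if it has a decomposition
\begin{equation}\label{eq:split}
B=H\sqcup\bigsqcup_tB_t,
\end{equation}
where $B_t$ is a basis of the $t$-th block, and $H\subset\Gamma$ is an $r'$-set which is not a hyperplane section.

\smallskip
\noindent\textbf{Step 2}: Counting the dependent $r$-sets.

The infeasible $r$-sets are dependent. Next, let $H$ be a hyperplane section. The set $E\cup H$ is feasible, since $E_t$ is a basis of the $t$-th block. It is dependent, since its only $r'$-subset inside $\Gamma$ is $H$. This gives $J+R=j$ dependent $r$-sets.

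Let $B$ be any other $r$-set. It is feasible, so it contains disjoint bases $B_t$ of the blocks. We can arrange that $B\cap E_t\subset B_t$. Indeed, an element of $B\cap E_t$ outside $B_t$ is private, so it is not used by another block and it can replace any element of $B_t\setminus E_t$. Now $H=B\setminus\bigcup B_t$ is an $r'$-subset of $\Gamma$. If $H$ is not a hyperplane section, then $B$ is a basis.

Suppose that $H$ is a hyperplane section. Since $B\neq E\cup H$, some $B_t$ contains an element $w\notin E$. We have $u_t\in H$, and we exchange $u_t$ and $w$. As $u_t$ is private, $(B_t\setminus\{w\})\cup\{u_t\}$ is a basis of the $t$-th block. The set $(H\setminus\{u_t\})\cup\{w\}$ lies in $\Gamma$, and by \eqref{eq:abel} it is not a hyperplane section. So $B$ has a decomposition \eqref{eq:split} in this case too. Hence $j(v)=j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:config}]
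If $p\geq Kr$, apply Proposition \ref{prop:sparse}. Otherwise $r>p_0/K$, and Proposition \ref{prop:dense} applies once $p_0$ is large enough.
\end{proof}

\section{Existence results}

\subsection{The number of solvents}

\begin{theorem}\label{thm:solvents}
Let $p_0$ be as in Theorem \ref{thm:config}. Let $n,k\geq2$ with $kn\geq N_0:=4^{p_0}$. Then an integer $m\geq 0$ is the number of solvents of an equation \eqref{eq:main} if and only if $m\leq\binom{kn}{n}$.
\end{theorem}

\begin{proof}
Necessity is Remark \ref{rem:upper}.

For $m=0$, take the equation $X^k=N$, where $N$ is a nilpotent Jordan block of size $n$. A solvent would be nilpotent. Since $k(n-1)\geq n$, this would give $N^{n-1}=0$, which is false.

For $1\leq m\leq k$, apply Proposition \ref{prop:equation} to $m$ non-zero vectors in $\C$. For $2\leq m\leq n$, apply it to $m$ general vectors in $\C^{m-1}$.

Now assume that $m>\max(n,k)\geq2^{p_0}$. Let $r$ be minimal with $m\leq\binom{kr}{r}$, so that $2\leq r\leq n$. Let $p$ be minimal with $m\leq\binom pr$, so that $p_0<p\leq kr$. We have
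\[
\binom pr\geq m>\binom{k(r-1)}{r-1}\geq\binom{2r-2}{r-1}>\binom{2r-2}{r},
\]
and hence $p\geq2r-1$. By the minimality of $p$, the number $j=\binom pr-m$ satisfies $0\leq j<\binom{p-1}{r-1}$. Theorem \ref{thm:config} gives $p$ vectors in $\C^r$ with exactly $m$ bases, and Proposition \ref{prop:equation} gives the equation.
\end{proof}

\subsection{Welsh's problem}

\begin{cor}\label{cor:welsh}
Let $p\geq2^{p_0+1}$, $0\leq r\leq p$ and $1\leq m\leq\binom pr$. Then there is a $\C$-representable matroid of rank $r$ on $p$ elements with exactly $m$ bases.
\end{cor}

\begin{proof}
Duality preserves representability and the number of bases, and so does the addition of loops and coloops. The case $m=1$ is clear, so we may assume that $1\leq r\leq s:=p-r$. It suffices to find a representable matroid with $m$ bases, of rank at most $r$ and corank at most $s$.

If $m\leq s+1$, take $m$ non-zero vectors in $\C$. Otherwise, let $r'$ be minimal with $m\leq\binom{r'+s}{r'}$, and let $p'$ be minimal with $m\leq\binom{p'}{r'}$. Then $2\leq r'\leq r$ and $p'-r'\leq s$. Since $m>s\geq2^{p_0}$, we have $p'>p_0$. Since $m>\binom{r'-1+s}{r'-1}\geq\binom{2r'-2}{r'-1}$, we have $p'\geq2r'-1$. So Theorem \ref{thm:config} applies to $(p',r')$.
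\end{proof}

\appendix
\section{Estimates for the moves}\label{app}

We keep the notation of Section \ref{sec:blocks}. We regard each block as a matroid on $[p]$, in which the elements outside the support are loops. We will use the matroid union theorem of Edmonds and Nash-Williams (see \cite[Section 11.3]{Ox}): for matroids with rank functions $\rk_t$ on a finite set $B$, the largest size of a union of independent sets, one from each matroid, is
\[
\min_{A\subset B}\Big(|B\setminus A|+\sum_t\rk_t(A)\Big).
\]

\begin{proof}[Proof of Lemma \ref{lem:moves}]
No move makes an infeasible set feasible. So $\Delta$ is the number of $r$-sets that are feasible before the move and infeasible after it. Let $D$ be the support of the block involved. In case (3), let $C\subset D$ be the new class. In case (2), put $C=\emptyset$ and $c=0$.

\smallskip
\noindent\textbf{Step 1}: The lower bounds.

Let $Y\subset[p]$ with $|Y|\leq p-r$. A random $r$-subset of $[p]\setminus Y$ can be obtained from a random $r$-subset of $[p]$ by deleting its elements in $Y$ and adding random new elements. So a property which is preserved under enlarging a set, and which does not involve the elements of $Y$, is at least as likely for the former as for the latter.

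In case (1), the sets counted by $\Delta$ are the previously feasible sets that avoid $D$. Since $D$ is disjoint from the other supports, we get $\frac25W(\sigma)\leq\Delta\leq W(\sigma)$.

In case (3), let $B$ be a random $r$-set avoiding $D\setminus C$. It is infeasible after the move. It is feasible before the move if the following two conditions hold:
\begin{itemize}
\item $B$ meets the support of every block of rank one;
\item $B$ contains two elements of $C$, and two private elements of every other block of rank two.
\end{itemize}
By the observation above, the first condition holds with probability at least $\frac25$. The second concerns at most $r$ sets, each of which has at least $\ell$ elements and is disjoint from $D\setminus C$. So it fails with probability at most $r\ell(1-1/K)^{\ell-1}=o(1)$. Hence $\Delta\geq\frac13W(\sigma-c)$.

\smallskip
\noindent\textbf{Step 2}: The sets counted by $\Delta$ in cases (2) and (3).

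Let $B$ be such a set. The blocks of rank one are disjoint from all other blocks, and $B$ meets each of them. So after the move, the blocks of rank two have no disjoint bases in $B$. By the matroid union theorem, there is $A\subset B$ with
\begin{equation}\label{eq:deficiency}
|B\setminus A|<\sum_t\left(2-\rk_t(A)\right),
\end{equation}
where $t$ runs over the blocks of rank two after the move. The corresponding inequality before the move is false.

Let $S$ be the set of blocks of rank two, other than the one involved, for which $\rk_t(A)<2$. Let $Y$ be the union of $D\setminus C$ and the private elements of the blocks in $S$. Then
\[
|Y|=\sigma-c+\ell|S|.
\]
Note that $A$ contains at most one private element of each block in $S$.

In case (3), the move lowers the rank of $A$ in the block involved from $2$ to $1$. So $A\cap D\subset C$, and \eqref{eq:deficiency} gives $|B\setminus A|\leq2|S|$. In case (2), $A$ has rank at most one in the new block. So $|A\cap D|\leq1$, and \eqref{eq:deficiency} gives $|B\setminus A|\leq2|S|+1-|A\cap D|$. In both cases,
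\begin{equation}\label{eq:few}
|B\cap Y|\leq3|S|+\epsilon,
\end{equation}
where $\epsilon=1$ in case (2) and $\epsilon=0$ in case (3). The right-hand side is at most $r/2$.

\smallskip
\noindent\textbf{Step 3}: The upper bounds.

Fix $S$ and $i\leq r/2$, and put $a=p-\sigma+c\geq r$. Since $(r-i)/a\geq1/(2K)$, the number of $r$-sets with exactly $i$ elements in $Y$ is at most
\[
p^i\binom{a-\ell|S|}{r-i}\leq p^ie^{-\ell|S|/(2K)}\binom{a}{r-i}\leq p^{2i}e^{-\ell|S|/(2K)}\,W(\sigma-c).
\]
We sum over all $S$ and all $i$ allowed by \eqref{eq:few}. The terms with $S=\emptyset$ contribute at most $W(\sigma-c)$ in case (3), and at most $2p^2W(\sigma)$ in case (2). There are at most $p^\tau$ sets $S$ of size $\tau$. So the other terms contribute at most
\[
2p^{2\epsilon}\,W(\sigma-c)\sum_{\tau\geq1}\left(p^7e^{-\ell/(2K)}\right)^\tau\leq p^{2\epsilon}\,W(\sigma-c),
\]
because $\ell\geq\log^2r$, $p\leq Kr$ and $r$ is large. This gives the upper bounds in (2) and (3).
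\end{proof}

\end{document}
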